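\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\APS}{\operatorname{APS}}
\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{Truthful and Online Allocations with Near-Optimal Ordinal Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether ordinal maximin share (MMS) guarantees for additive goods
survive when agents are strategic or arrive one at a time. Our main result
is a lottery that gives each of $n$ agents each good with probability
exactly $1/n$, and gives every agent her $1$-out-of-$d$ MMS in every
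outcome, for $d=n+O((n\log n)^{2/3})$. This yields a mechanism that is
truthful in expectation and envy-free ex-ante, with an asymptotically
optimal denominator. The best denominator we know of for earlier truthful
mechanisms is $2n-1$. The lottery comes from an online algorithm that knows
nothing about future agents and, for any fixed arrival sequence, gives all
agents the same share with high probability. We also show that every such
online algorithm needs $d=n+\Omega(\sqrt{n\log n})$. Our positive results
hold for the AnyPrice Share as well.
\end{abstract}

\section{Introduction}

When indivisible goods are divided among $n$ agents, a share tells each
agent what value she may expect to receive. The best-known example is the
maximin share (MMS) of Budish~\cite{budish}: the largest value an agent can
place in every bundle of a partition into $n$ bundles. Even with additive
valuations, these shares cannot always be met together~\cite{kpw}.

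The ordinal relaxation lets each agent compute her share with $d>n$
bundles, and asks how small $d$ can be. The sufficient denominator was
lowered from $2n-2$~\cite{as} to $\lfloor3n/2\rfloor$~\cite{hss} and then
to $4\lceil n/3\rceil$~\cite{agst}. Ezra and Garbuz~\cite{eg} recently
reached $n+O(\sqrt{n\log n})$, so the relative cost of indivisibility
vanishes as the population grows. These results assume that the allocator
knows all the valuations before she assigns any good. That assumption
fails if agents can misreport, or if some of them have not yet arrived.

\paragraph{Truthfulness.}
Deterministic truthful mechanisms give very weak share guarantees, even
for two agents~\cite{abcm}. Recent work therefore considers mechanisms that
are truthful in expectation and fair in every outcome. Bu and
Tao~\cite{bt} guarantee a $1/n$ fraction of the MMS in this model, and
Babaioff, Feige, and Manaker Morag~\cite{bfm} guarantee an
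$\Omega(1/\log n)$ fraction. Improving the fraction to any constant below
one would still not give an ordinal guarantee near $n$. On many identical
goods, a fraction $c$ corresponds to a denominator of about $n/c$.

For the ordinal benchmark, the best truthful guarantee we know of is
$d=2n-1$, obtained by rounding the equal division of every
good.\footnote{Equal division can be rounded so that each agent receives
one good from each run of $n$ consecutive goods in her
ranking~\cite{bckm}. Her value is then at least a $1/n$ fraction of her
value for the goods outside her top $n-1$. In a partition into $2n-1$
bundles, at least $n$ bundles avoid those top goods.} Ezra and
Garbuz~\cite{eg} combine the denominator $n+O(n^{2/3}\log^{1/3}n)$ with
proportionality in expectation. Their lottery is uniform over
\emph{ranks}, however. Converting ranks to goods makes an agent's
probabilities depend on all the reports, so the proof gives neither
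truthfulness nor envy-freeness in expectation. Can a truthful mechanism
guarantee every agent her $1$-out-of-$(n+o(n))$ MMS in every outcome?

\paragraph{Online arrivals.}
Kulkarni, Mehta, and Shahkar~\cite{kms} study agents who arrive one by one
and must be served immediately. They observe that no nontrivial fraction of
the MMS can be guaranteed without information about future agents, and so
they assume a known list of valuation types. Does a small ordinal
relaxation remove the need for such information? In particular, can a
randomized algorithm give all agents their $1$-out-of-$(n+o(n))$ MMS on an
arbitrary arrival sequence?

To our knowledge, both questions were open. We answer both affirmatively
with one construction.

\subsection{Model}

There is a set $N=\{1,\ldots,n\}$ of agents and a finite set $M$ of $m$
goods. Agent $i$ has a nonnegative additive valuation $v_i$. For any
function $f$ on goods, we write $f(A)=\sum_{g\in A}f(g)$. Logarithms are
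natural unless a base is shown.

\paragraph{Allocations.}
An \emph{allocation} $A=(A_i)_{i\in N}$ consists of pairwise disjoint
bundles, and is \emph{complete} if they cover $M$. A \emph{lottery} is a
distribution over allocations. It is \emph{ex-ante envy-free} if
$\E[v_i(A_i)]\ge\E[v_i(A_j)]$ for all $i,j\in N$.

\paragraph{Shares.}
The \emph{$1$-out-of-$d$ maximin share} $\MMS_i(d)$ is the maximum of
$\min_h v_i(B_h)$ over partitions $(B_1,\ldots,B_d)$ of $M$. For a budget
$b\in(0,1]$, a \emph{certificate for $t$} is a distribution $D$ over
bundles such that
\[
 v_i(P)\ge t\quad\text{whenever }D(P)>0,\qquad
 \Pr_{P\sim D}(g\in P)\le b\quad(g\in M).
\]
The \emph{AnyPrice Share} $\APS_i(b)$ is the largest $t$ that has a
certificate. This is equivalent to its definition by prices~\cite{aps}.
It is nondecreasing in $b$. A uniformly random bundle of a maximin
partition is a certificate, so
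\begin{equation}\label{eq:apsmms}
 \APS_i(1/d)\ge\MMS_i(d).
\end{equation}

\paragraph{Mechanisms.}
A \emph{mechanism} maps reported valuations to a lottery. It is
\emph{truthful in expectation} if, whatever the others report, an agent's
expected true value is maximized by reporting her valuation. Share
guarantees refer to the reported valuations. They therefore protect every
truthful agent, regardless of the other reports.

\paragraph{Online algorithms.}
An \emph{online algorithm} initially knows only $n$ and $M$. For
$k=1,\ldots,n$, it learns $v_k$ and irrevocably gives agent $k$ a bundle of
unassigned goods. The sequence of valuations is arbitrary, but is fixed
before the algorithm makes its random choices.

\subsection{Our Contribution}

Throughout, $d(n)$ is an explicit integer, defined in
Section~\ref{sec:schedule}, that satisfies
\[
 d(n)=n+O\bigl((n\log n)^{2/3}\bigr).
\]
The results below hold for all $n$ above an absolute constant and for any
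number of goods. Our main result implements equal division with a share
guarantee in every outcome.

\begin{theorem}[Equal division with ordinal shares]\label{thm:equal}
Every instance has a lottery over complete allocations such that, for every
agent $i\in N$,
\[
 \Pr(g\in A_i)=\frac1n\quad(g\in M),\qquad
 v_i(A_i)\ge\APS_i\bigl(1/d(n)\bigr)\quad\text{in every outcome}.
\]
\end{theorem}

Under these probabilities, agent $i$ has expected value $v_i(M)/n$ for
every agent's bundle, whatever anyone reports. With
Inequality~\eqref{eq:apsmms}, this answers the first question.

\begin{corollary}\label{cor:tie}
There is a mechanism that is truthful in expectation, is ex-ante envy-free,
and gives every agent $i$ value at least $\MMS_i(d(n))$ in every outcome.
\end{corollary}

The leading term of $d(n)$ is optimal, since no denominator below $n$ is
feasible when there are $n-1$ identical goods. Section~\ref{sec:strict}
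modifies the mechanism so that truth-telling is strictly optimal. We can
also keep the original MMS and leave out a few agents.

\begin{corollary}\label{cor:full}
There is a mechanism that is truthful in expectation and ex-ante envy-free,
and in every outcome gives all but $O((n\log n)^{2/3})$ agents their full
MMS. Each agent $i$ receives at least $\MMS_i(n)$ with probability
$1-O(n^{-1/3}\log^{2/3}n)$.
\end{corollary}

\paragraph{Online arrivals.}
The lottery is derived from the following result, which answers the second
question.

\begin{theorem}[Ordinal shares online]\label{thm:online}
There is a randomized online algorithm such that, for every sequence of
valuations, with probability at least $1-n^{-5}$ all agents $k\in N$
simultaneously receive value at least $\APS_k(1/d(n))\ge\MMS_k(d(n))$.
\end{theorem}

\paragraph{Hardness.}
Online algorithms need a polynomial number of extra bundles.

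\begin{theorem}[Square-root lower bound]\label{thm:hard}
There is an absolute constant $c>0$ with the following property. For every
integer $0\le\Delta\le n/100$ and every randomized online algorithm, there
is an instance with values in $\{0,1\}$ on which some agent $i$ receives
less than $\MMS_i(n+\Delta)$ with probability at least
$c\exp(-24\Delta^2/n)$. In particular, failure probability at most $1/n$
requires a denominator of $n+\Omega(\sqrt{n\log n})$.
\end{theorem}

Thus the optimal online denominator is $(1+o(1))n$. We do not determine
its second-order term, whose exponent lies between $1/2$ and $2/3$.

\paragraph{Polynomial implementations.}
Section~\ref{sec:poly} shows that our positive results can be implemented
in expected polynomial time, with $d(n)+1$ in place of $d(n)$.

\subsection{Additional Related Work}

\paragraph{Multiplicative guarantees and large populations.}
A $7/9$-MMS allocation always exists~\cite{hz}. Following~\cite{eg}, Feige
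and Grinberg~\cite{fg1,fg2} and Lin, Liu, Tao, Wu, and Zhang~\cite{lltwz}
study exact and nearly exact MMS allocations when there are many agents or
a few redundant ones. Feige and Grinberg~\cite{fg3} show that a loss of
$\Omega(1/\log n)$ in the fraction is unavoidable. Lotteries with share
guarantees in every outcome are studied in~\cite{bobw} for goods, and
in~\cite{lwz} for chores with disposals. Our contribution concerns
incentives and arrivals. We do not improve the unrestricted existence
bounds, and $d(n)-n$ exceeds the corresponding term for proportional
lotteries in~\cite{eg} by a factor of order $\log^{1/3}n$.

\paragraph{Proof ingredients.}
Our starting point is the main device of Ezra and Garbuz~\cite{eg}. They
turn a bundle of an APS certificate into \emph{requests} that are served
from earlier buckets of goods. They summarize its many small goods by one
number, and pay for rounding with one extra \emph{buffer} good. Serving a
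bucket from its predecessor goes back to grouping in bin packing~\cite{kk}.
We use this device separately for each agent, in her own ranking, on
whatever goods remain when she arrives. We also take from~\cite{eg} the
final step that assigns unused goods.

Two further steps are needed. First, we pool the large requests of
different certificate bundles, so that one agent is unlikely to take much
of any set that a later agent may care about. Second, we give later agents
slightly larger shares, which absorb the accumulated fluctuations. Keeping
the probability that each resource is free at a prescribed value is a
technique from online matching~\cite{cw}, and related martingales appear in
online edge coloring~\cite{bsvw}. Rounding by consecutive groups of unit
mass follows~\cite{st}. Obtaining truthfulness from an expected value that
ignores the reports is familiar from cake cutting~\cite{mt} and is also
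used in~\cite{bt}.

\subsection{Preliminaries}\label{sec:prelim}

Fix an integer $d$. We add goods of value zero until $m\ge d^2$, and delete
them from the final allocation. Certificates for the original goods remain
valid. We do not use the reduction to ordered instances.

\paragraph{Tests and representative sets.}
Given a valuation $v$, list the goods as $g_1,\ldots,g_m$ by nonincreasing
value, breaking ties in a fixed way. The \emph{tests} of $v$ are the
following functions from $M$ to $[0,1]$, for $1\le r\le d^2$:
\begin{itemize}
\item the \emph{prefix test}, which is the indicator of
$\{g_1,\ldots,g_r\}$;
\item the \emph{capped test} $g\mapsto\min\{v(g)/v(g_r),1\}$, when
$v(g_r)>0$.
\end{itemize}
There are at most $2d^2$ tests, however large $m$ is. A set $R\subseteq M$
is \emph{$(\rho,\varepsilon)$-representative} for $v$ if every test $f$ of
$v$ satisfies
\begin{equation}\label{eq:rep}
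 f(R)\ge\rho\bigl((1-\varepsilon)f(M)-\varepsilon d\bigr).
\end{equation}

\paragraph{A tail bound.}
We use the following standard form of the Chernoff bound. If $S$ is a sum
of independent random variables in $[0,1]$, then
\begin{equation}\label{eq:chernoff}
 \Pr(S\ge x)\le2^{-x}\qquad(x\ge6\,\E[S]).
\end{equation}

\section{Building a Bundle from the Remaining Goods}\label{sec:step}

This section concerns a single agent with valuation $v$. Let $D$ be her
certificate for $t=\APS(1/d)$ at budget $1/d$, and put
$L=\lceil\log_2d\rceil$. Fix a positive integer $q$ and numbers
$\rho\in(0,1]$ and $\varepsilon$ with
\begin{equation}\label{eq:params}
 \max\left\{\frac{L+1}{q},\ \frac{q}{\rho d}\right\}
 \le\varepsilon\le\frac1{100},
 \qquad\text{and set}\qquad p=\frac{1+20\varepsilon}{\rho d}.
\end{equation}
These conditions give $q\ge100$, $\varepsilon d\ge100$, and $p<1$.

\begin{lemma}[Serving one agent]\label{lem:step}
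For every $R\subseteq M$, there is a random bundle $A\subseteq R$ with the
following properties.
\begin{enumerate}
\item[(a)] $\Pr(g\in A)=p$ for every $g\in R$.
\item[(b)] For every function $f:M\to[0,1]$,
\[
 \Pr\bigl[f(A)>18q\,(1+pf(R))\bigr]\le2^{-q}.
\]
\item[(c)] If $R$ is $(\rho,\varepsilon)$-representative for $v$, then
$v(A)\ge t$ in every outcome.
\end{enumerate}
\end{lemma}

The bundle is chosen without knowing $f$, so part~(b) will apply to the
tests of future agents. Until the proof of the lemma at the end of this
section, assume that $R$ is representative. We identify the goods with
their ranks for $v$, so that $v(1)\ge\cdots\ge v(m)$.

\subsection{Buckets, Blocks, and Requests}

Define
\[
 \sigma=(1-\varepsilon)\rho,\qquad s=\lceil2\varepsilon d\rceil,\qquad
 w=\lceil q/\sigma\rceil,\qquad a=\frac{w}{qd},\qquad H=2^L.
\]
By \eqref{eq:params}, we have $s\le3\varepsilon d$,
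$w\le2q/\rho\le2\varepsilon d$, and
\begin{equation}\label{eq:a}
 \frac1d\le\frac1{\sigma d}\le a\le\frac{1+\varepsilon}{\sigma d}\le p,
 \qquad qa\le2\varepsilon.
\end{equation}
Since $s\ge\varepsilon d/(1-\varepsilon)$, Inequality~\eqref{eq:rep} gives
\begin{equation}\label{eq:rep2}
 f(R)\ge\sigma\bigl(f(M)-s\bigr)\qquad\text{for every test $f$ of $v$}.
\end{equation}

Let $r^*=s+(H+1)w$. As $H<2d$, we have
$r^*\le\varepsilon d(4d+5)\le d^2$. Partition $M$ into \emph{buckets} and a
\emph{tail}:
\[
 C_0=\{1,\ldots,s+w\},\qquad
 C_h=\{s+hw+1,\ldots,s+(h+1)w\}\quad(1\le h\le H),\qquad
 T=\{g\in M:g>r^*\}.
\]
Partition $R$ similarly. The \emph{block} $S_1$ consists of its first $q$
goods, $S_2$ of its next $q$ goods, and so on up to $S_H$. Let $T'$ be the
rest of $R$.

\begin{claim}[Blocks dominate buckets]\label{cl:blocks}
The blocks are well-defined. For $1\le h\le H$, every good of $S_h$
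precedes every good of $C_h$. Moreover, $v(T')\ge\sigma v(T)$.
\end{claim}
\begin{proof}
Apply \eqref{eq:rep2} to the prefix test with $r=s+hw$. It shows that $R$
has at least $\sigma hw\ge hq$ goods before $C_h$, which proves the first
two statements.

Let $\tau=v(r^*)$. If $\tau=0$, then $v(T)=0$. Otherwise, the capped test
$f$ with $r=r^*$ has $f(M)=r^*+v(T)/\tau$. The blocks contain $Hq$ goods,
so
\[
 \frac{v(T')}{\tau}\ge f(T')\ge f(R)-Hq
 \ge\sigma(H+1)w+\frac{\sigma v(T)}{\tau}-Hq\ge\frac{\sigma v(T)}{\tau}.
\]
The third inequality is \eqref{eq:rep2}, and the last uses
$\sigma w\ge q$.
\end{proof}

For a bundle $P\subseteq M$, let $\lambda_P=v(P\cap T)/v(T)$, with
$\lambda_P=0$ if $v(T)=0$. Its \emph{request} is the function on $R$ given
by
\[
 z_P(g)=\begin{cases}
 |P\cap C_h|/q,&g\in S_h,\\
 \lambda_P/\sigma,&g\in T'.
 \end{cases}
\]

\begin{claim}[Value and mean of requests]\label{cl:requests}
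For every bundle $P$ and every $1\le h\le H$,
\[
 \sum_{g\in S_h}v(g)z_P(g)\ge v(P\cap C_h),\qquad
 \sum_{g\in T'}v(g)z_P(g)\ge v(P\cap T).
\]
Also, $\E_{P\sim D}[z_P(g)]\le a$ for every $g\in R$.
\end{claim}
\begin{proof}
The two value bounds follow from Claim~\ref{cl:blocks}. The marginals of
$D$ give $\E|P\cap C_h|\le w/d$ and $\E[\lambda_P]\le1/d$. Hence the mean
request is at most $w/(qd)=a$ on a block, and at most $1/(\sigma d)\le a$
on $T'$.
\end{proof}

\subsection{Levels and Pooled Requests}

A request can be concentrated on a set that some later agent needs. We will
therefore serve fewer than $q$ goods of a bundle directly, and spread out
the rest of its request.

Call $P$ \emph{admissible} if it avoids $C_0\cup C_1$. The \emph{level} of
an admissible bundle is the largest $\ell\in\{0,\ldots,L\}$ with
\[
 \bigl|P\cap(C_1\cup\cdots\cup C_{2^\ell})\bigr|<q.
\]
The value $\ell=0$ satisfies this condition, so the level exists. For
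$P\sim D$, let $I_\ell$ be the indicator that $P$ is admissible and has
level $\ell$.

\begin{claim}[Low levels are rare]\label{cl:levels}
For every $0\le\ell\le L$, we have $\E[I_\ell]\le2^{\ell+1}a$.
\end{claim}
\begin{proof}
If $\ell<L$, a bundle of level $\ell$ has at least $q$ goods in
$C_1\cup\cdots\cup C_{2^{\ell+1}}$. The expected number of such goods is at
most $2^{\ell+1}w/d$, so Markov's inequality gives the bound. If $\ell=L$,
the bound exceeds one, because $2^L\ge d$ and $a\ge1/d$.
\end{proof}

For each level, define the \emph{early} goods
$E_\ell=S_1\cup\cdots\cup S_{2^\ell}$, and call the other goods of $R$
\emph{late}. For a bundle $P$ of level $\ell$, the value of its late
request is
\[
 \omega(P)=\sum_{g\in R\setminus E_\ell}v(g)z_P(g).
\]
Pool the late requests of level $\ell$ by setting
\[
 \nu_\ell(g)=\begin{cases}
 \E[I_\ell z_P(g)],&g\in R\setminus E_\ell,\\
 0,&g\in E_\ell,
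 \end{cases}
 \qquad
 \Omega_\ell=\sum_{g\in R}v(g)\nu_\ell(g)=\E[I_\ell\,\omega(P)].
\]
A bundle $P$ of level $\ell$ in the support of $D$ receives the
\emph{pooled request}
\[
 y_P=\frac{\omega(P)}{\Omega_\ell}\,\nu_\ell.
\]
If $\Omega_\ell=0$, then $\omega(P)=0$, and we set $y_P=0$. In both cases,
\begin{equation}\label{eq:pool}
 \sum_{g\in R}v(g)y_P(g)=\omega(P),\qquad
 \E[I_\ell\,y_P(g)]\le\nu_\ell(g)\quad(g\in R).
\end{equation}
Call $P$ \emph{regular} if it is admissible and
$\omega(P)\le q\Omega_\ell$, where $\ell$ is its level.

\begin{claim}[Most bundles are regular]\label{cl:regular}
A bundle $P\sim D$ is regular with probability at least $1-8\varepsilon$.
For every regular $P$ and every $g\in R$, we have
$y_P(g)\le qa\le2\varepsilon$.
\end{claim}
\begin{proof}
The probability of meeting $C_0\cup C_1$ is at most
$(s+2w)/d\le7\varepsilon$. For each $\ell$, Markov's inequality gives
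$\Pr[I_\ell\,\omega(P)>q\Omega_\ell]\le1/q$. Summing over the levels adds
at most $(L+1)/q\le\varepsilon$. For the second statement, use
$\nu_\ell(g)\le a$, which follows from Claim~\ref{cl:requests}, together
with \eqref{eq:a}.
\end{proof}

\subsection{Realizing the Requests}

Sample $P$ from $D$ conditioned on being regular, and let $\ell$ be its
level. We form a bundle $B\subseteq R$ in two parts.

\paragraph{Early goods.}
Choose $h^*$ uniformly from $\{1,\ldots,2^\ell\}$. From each block $S_h$
with $h\le2^\ell$, take a uniformly random subset of size
$|P\cap C_h|+\one_{\{h=h^*\}}$. These sizes sum to at most $q$, so the
subsets exist. Designate one of the goods taken from $S_{h^*}$ as the
\emph{buffer}.

\paragraph{Late goods.}
List the support of $y_P$ in rank order. Cut it greedily into consecutive
groups $G_1,\ldots,G_u$, each as long as possible subject to
$y_P(G_i)\le1$. By Claim~\ref{cl:regular}, every group except the last has
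$y_P(G_i)>1-2\varepsilon$. Independently for each $i<u$, take one good from
$G_i$, choosing $g$ with probability $y_P(g)/y_P(G_i)$.

\begin{claim}[The target is met]\label{cl:value}
In every outcome, $v(B)\ge t$.
\end{claim}
\begin{proof}
By Claim~\ref{cl:blocks}, the early goods other than the buffer are worth
at least $v(P\cap(C_1\cup\cdots\cup C_{2^\ell}))$. The buffer precedes
every late good and $y_P(G_1)\le1$, so it is worth at least
$\sum_{g\in G_1}v(g)y_P(g)$. In the same way, the good taken from $G_i$ is
worth at least $\sum_{g\in G_{i+1}}v(g)y_P(g)$. By \eqref{eq:pool}, the
buffer and the late goods are therefore worth at least $\omega(P)$.

Claim~\ref{cl:requests} shows that $\omega(P)$ is at least the value of the
goods of $P$ that come after $C_{2^\ell}$. Since $P$ avoids $C_0$, we
obtain $v(B)\ge v(P)\ge t$.
\end{proof}

\begin{claim}[Marginal bounds]\label{cl:marginals}
For every $g\in R$, we have $\Pr(g\in B)\le p$.
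\end{claim}
\begin{proof}
For a regular bundle $P$ of level $\ell$,
\[
 \Pr(g\in B\mid P)\le
 \one_{\{g\in E_\ell\}}z_P(g)+\frac{y_P(g)}{1-2\varepsilon}
 +\frac{2^{-\ell}}{q}.
\]
The last term accounts for the buffer. Multiply by $D(P)$ and sum over
regular bundles. By \eqref{eq:pool} and Claim~\ref{cl:requests}, the first
two terms contribute at most
\[
 \frac1{1-2\varepsilon}\sum_{\ell=0}^L
 \Bigl(\one_{\{g\in E_\ell\}}\E[I_\ell z_P(g)]+\nu_\ell(g)\Bigr)
 =\frac1{1-2\varepsilon}\sum_{\ell=0}^L\E[I_\ell z_P(g)]
 \le\frac{a}{1-2\varepsilon}.
\]
By Claim~\ref{cl:levels}, the last term contributes at most
$2a(L+1)/q\le2\varepsilon a$. Divide by the probability of being regular
and use \eqref{eq:a}. This gives
\[
 \Pr(g\in B)\le
 \frac{(1+\varepsilon)(1+2\varepsilon)}
      {(1-\varepsilon)(1-2\varepsilon)(1-8\varepsilon)}\cdot\frac1{\rho d}
 \le\frac1{(1-14\varepsilon)\rho d}\le p,
\]
where the last inequality uses $\varepsilon\le1/100$.
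\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
If $R$ is representative, construct $B$ as above. Otherwise, let
$B=\varnothing$. Write $\alpha_g=\Pr(g\in B)\le p$. Independently of $B$,
form $B'$ by including each $g\in R$ independently with probability
\[
 \frac{p-\alpha_g}{1-\alpha_g}\in[0,p].
\]
Set $A=B\cup B'$. This choice gives part~(a), and Claim~\ref{cl:value}
gives part~(c).

For part~(b), condition on $P$ if one was sampled. There are at most $q$
early goods, so $f(A)\le q+S$, where $S$ is $f(B')$ plus the $f$-values of
the late goods taken. Under the conditioning, $S$ is a sum of independent
variables in $[0,1]$. By Claim~\ref{cl:regular} and \eqref{eq:a}, its mean
is at most
\[
 \left(\frac{qa}{1-2\varepsilon}+p\right)f(R)\le3qp\,f(R).
\]
Apply \eqref{eq:chernoff} with $x=q+18qp\,f(R)$. With probability at least
$1-2^{-q}$, we get $f(A)\le q+x\le18q(1+pf(R))$.
\end{proof}

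\section{An Online Allocation with Slack}\label{sec:online}

We now prove Theorem~\ref{thm:online} by applying Lemma~\ref{lem:step} to
each arriving agent. The remaining set fluctuates more as it shrinks, so
the error parameter grows with the arrival position.

\subsection{A Schedule of Shares}\label{sec:schedule}

For $1\le k\le n$, define
\[
 q=\bigl\lceil(n\log n)^{1/3}\bigr\rceil,\qquad
 j_k=n-k+q^2,\qquad
 \varepsilon_k=144\sqrt{\frac{q\log n}{j_k}}.
\]
Set
\[
 d=d(n)=n+q^2+\left\lceil20\sum_{k=1}^n\varepsilon_k\right\rceil.
\]
Since $\sum_k j_k^{-1/2}\le2\sqrt n$, we have
$d=n+O(q^2+\sqrt{nq\log n})=n+O((n\log n)^{2/3})$. We take $n$ large enough
that $d\le2n$. Define the shares, densities, and selection probabilities by
\[
 b_k=\frac{1+20\varepsilon_k}{d},\qquad
 \rho_1=1,\qquad \rho_{k+1}=\rho_k-b_k,\qquad p_k=\frac{b_k}{\rho_k}.
\]
All these numbers depend only on $n$, and $\rho_{k+1}=(1-p_k)\rho_k$.

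\begin{claim}[Feasibility]\label{cl:schedule}
For all sufficiently large $n$ and every $1\le k\le n$, we have
$\rho_{k+1}d\ge j_k$ and $b_k\le2/d$. Moreover, the parameters
$q,\rho_k,\varepsilon_k$ satisfy \eqref{eq:params}, with $p=p_k$.
\end{claim}
\begin{proof}
The definition of $d$ gives
$\rho_{k+1}d=d-k-20\sum_{i\le k}\varepsilon_i\ge j_k$. Since $j_k\ge q^2$,
we have $\varepsilon_k\le144\sqrt{(\log n)/q}\le1/100$ for large $n$, and
hence $b_k\le2/d$. Next,
\[
 \frac q{\rho_kd}\le\frac q{j_k}\le\sqrt{\frac q{j_k}}\le\varepsilon_k.
\]
Finally, $j_k\le2n$ and $q^3\ge n\log n$ give
$\varepsilon_k\ge100(\log n)/q$. For large $n$, we also have
$L+1\le\log_2n+3\le2\log n$, so $(L+1)/q\le\varepsilon_k$.
\end{proof}

\paragraph{The algorithm.}
Start with $R_1=M$. When agent $k$ arrives, apply Lemma~\ref{lem:step} to
$v_k$ and $R_k$ with parameters $q,\rho_k,\varepsilon_k$, using fresh
randomness. Give her the resulting bundle $A_k$, and set
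$R_{k+1}=R_k\setminus A_k$.

Part~(a) of the lemma holds whether or not $R_k$ is representative.
Induction therefore gives, for every good $g$,
\begin{equation}\label{eq:exact}
 \Pr(g\in R_k)=\rho_k,\qquad \Pr(g\in A_k)=b_k.
\end{equation}

\subsection{The Remaining Goods Stay Representative}

\begin{claim}[Concentration for one test]\label{cl:conc}
For every fixed function $f:M\to[0,1]$ and every $1\le k\le n$,
\[
 \Pr\Bigl[f(R_k)<\rho_k\bigl((1-\varepsilon_k)f(M)-\varepsilon_kd\bigr)\Bigr]
 \le n^{-9}+n2^{-q}.
\]
\end{claim}
\begin{proof}
Define
\[
 Y_i=\frac{f(R_i)}{\rho_i}+d,\qquad
 \mu_i=p_if(R_i),\qquad U_i=18q(1+\mu_i).
\]
The event in the claim is exactly $Y_k<(1-\varepsilon_k)Y_1$. Write $\E_i$
for expectation conditioned on the history before agent $i$ is served. By
Lemma~\ref{lem:step}(a), we have $\E_i[f(A_i)]=\mu_i$. Also,
\begin{equation}\label{eq:increment}
 Y_{i+1}-Y_i=\frac{\mu_i-f(A_i)}{\rho_{i+1}},\qquad
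 1+\mu_i=1+b_i(Y_i-d)\le\frac{2Y_i}{d}.
\end{equation}
The first identity uses $\rho_{i+1}=(1-p_i)\rho_i$, and the inequality uses
$b_i\le2/d$.

\paragraph{Truncated increments.}
Let
\[
 Z_i=\frac{\mu_i-\min\{f(A_i),U_i\}}{\rho_{i+1}Y_i}.
\]
By Lemma~\ref{lem:step}(b), with probability at least $1-n2^{-q}$ we have
$f(A_i)\le U_i$ for all $i$. In that event,
$Y_k/Y_1=\prod_{i<k}(1+Z_i)$.

Both $\mu_i$ and $\min\{f(A_i),U_i\}$ lie in $[0,U_i]$ and have conditional
mean at most $\mu_i$. Using \eqref{eq:increment} and $\rho_{i+1}d\ge j_i$,
we obtain
\begin{equation}\label{eq:moments}
 \E_i[Z_i]\ge0,\qquad
 |Z_i|\le\frac{U_i}{\rho_{i+1}Y_i}\le\frac{36q}{j_i},\qquad
 \E_i[Z_i^2]\le\frac{2U_i\mu_i}{(\rho_{i+1}Y_i)^2}\le\frac{144q}{j_i^2}.
\end{equation}

\paragraph{A negative moment.}
Put
\[
 \theta=\frac{\varepsilon_kj_k}{1152q}
 =\frac18\sqrt{\frac{j_k\log n}{q}}.
\]
For large $n$ we have $\theta\ge1$. For $i<k$, \eqref{eq:moments} gives
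$\theta|Z_i|\le\varepsilon_k/32\le1/2$. Every $z$ with $\theta|z|\le1/2$
satisfies
\[
 (1+z)^{-\theta}\le e^{-\theta z+\theta z^2}\le1-\theta z+4\theta^2z^2.
\]
The first inequality uses $\log(1+z)\ge z-z^2$, and the second uses
$e^x\le1+x+x^2$ for $|x|\le1$. Hence
$\E_i[(1+Z_i)^{-\theta}]\le\exp(576\theta^2q/j_i^2)$.

The numbers $j_i$ with $i<k$ are distinct integers larger than $j_k$, so
$\sum_{i<k}j_i^{-2}\le1/j_k$. Successive conditioning and Markov's
inequality now give
\[
 \Pr\left[\prod_{i<k}(1+Z_i)<1-\varepsilon_k\right]
 \le\exp\left(-\theta\varepsilon_k+\frac{576\theta^2q}{j_k}\right)
 =\exp\left(-\frac{\varepsilon_k^2j_k}{2304q}\right)=n^{-9}.
\]
Adding the probability that some increment is truncated proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Call a run \emph{successful} if, for every $k$, the set $R_k$ is
$(\rho_k,\varepsilon_k)$-representative for $v_k$. The valuations are fixed
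in advance, so Claim~\ref{cl:conc} applies to each of their tests. There
are at most $2nd^2\le8n^3$ tests in total. A run is therefore unsuccessful
with probability at most
\[
 8n^3\bigl(n^{-9}+n2^{-q}\bigr)\le n^{-5}
\]
for large $n$. In a successful run, Lemma~\ref{lem:step}(c) gives
$v_k(A_k)\ge\APS_k(1/d)$ for every $k$.
\end{proof}

\section{Truthful Randomized Allocations}\label{sec:truthful}

The online algorithm favors late agents and occasionally fails. When all
reports are available, a random order removes the first defect, and
conditioning on success removes the second. The conditioning makes the
marginals depend slightly on the reports. We cancel this dependence using
the unassigned goods. Set $\gamma=1/(4n)$.

\begin{proposition}[Prescribed marginals]\label{prop:marginals}
Let $(x_{ig})_{i\in N,g\in M}$ satisfy
\[
 \sum_{i\in N}x_{ig}=1\quad(g\in M),\qquad
 x_{ig}\ge\frac{1-\gamma}{n}\quad(i\in N,\ g\in M).
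\]
There is a lottery over complete allocations with
$\Pr(g\in A_i)=x_{ig}$ for all $i,g$, in which every agent $i$ receives at
least $\APS_i(1/d(n))$ in every outcome.
\end{proposition}

\begin{proof}
Run the algorithm of Section~\ref{sec:online} on a uniformly random order
of the agents. By \eqref{eq:exact}, each agent receives each good with
probability
\[
 \frac1n\sum_{k=1}^nb_k=\frac{1-\rho_{n+1}}{n}\le\frac{1-2\gamma}{n}.
\]
The inequality uses $\rho_{n+1}\ge q^2/d\ge1/(2n)$, from
Claim~\ref{cl:schedule}.

\paragraph{Conditioning on success.}
For every order, the run is successful with probability at least
$1-n^{-5}$. Condition on success, so that every agent meets her target in
every outcome. Let $\pi_{ig}$ be the conditional probability that agent $i$
receives $g$. Since $n^{-5}\le\gamma$,
\begin{equation}\label{eq:pi}
 \pi_{ig}\le\frac{1-2\gamma}{n(1-n^{-5})}\le\frac{1-\gamma}{n}\le x_{ig}.
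\end{equation}

\paragraph{Completing the allocation.}
Good $g$ is unassigned with probability $1-\sum_j\pi_{jg}\ge\gamma$. When
this happens, give it to agent $i$ with probability
\[
 \frac{x_{ig}-\pi_{ig}}{1-\sum_{j\in N}\pi_{jg}}.
\]
These numbers are nonnegative by \eqref{eq:pi}, and their sum over $i$ is
one. Agent $i$ now receives $g$ with probability
$\pi_{ig}+(x_{ig}-\pi_{ig})=x_{ig}$. No agent loses value in any outcome.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal} and Corollary~\ref{cor:tie}]
Apply Proposition~\ref{prop:marginals} to the reported valuations with
$x_{ig}=1/n$. This proves the theorem. For any reports and any true
valuation $v_i$, additivity gives $\E[v_i(A_j)]=v_i(M)/n$ for every
$j\in N$. Thus no report changes an agent's expected value, and she envies
no one in expectation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:full}]
Choose a constant $C$ with $d(r)\le r+C(r\log r)^{2/3}$ for all large $r$.
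Let $n'=n-\lceil C(n\log n)^{2/3}\rceil$, so that $d(n')\le n$. Select $n'$
agents uniformly at random and apply Theorem~\ref{thm:equal} to them. Each
of the $n$ agents receives each good with probability $(n'/n)(1/n')=1/n$,
which gives truthfulness and envy-freeness as before. Every selected agent
$i$ receives at least $\APS_i(1/d(n'))\ge\APS_i(1/n)\ge\MMS_i(n)$, and each
agent is selected with probability $n'/n$.
\end{proof}

\section{Square-Root Hardness}\label{sec:hard}

The early agents in our instance must take goods before the algorithm
learns which half of the goods the late agents value.

Let $d=n+\Delta$ and $m=2d$. The first $n_1=\lfloor n/2\rfloor$ agents
value every good at one, so their $1$-out-of-$d$ MMS is two. Let $X$ be a
uniformly random set of $d$ goods. The other $n-n_1$ agents value the goods
of $X$ at one and all other goods at zero, so their share is one. Put
$n_2=d-n_1$.

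\begin{claim}[A shortage is not too unlikely]\label{cl:hyper}
For all sufficiently large $n$, every fixed set $Q$ of $2n_2$ goods
satisfies
\[
 \Pr\bigl(|Q\cap X|<n_2-\Delta\bigr)
 \ge\frac13\exp\left(-96-\frac{24\Delta^2}{n}\right).
\]
\end{claim}
\begin{proof}
For integers $1\le u\le r/3$,
\[
 \binom{2r}{r\pm u}
 =\binom{2r}{r}\prod_{i=1}^u\left(1-\frac{2i-1}{r+i}\right)
 \ge\frac{4^r}{2\sqrt r}\,e^{-2u^2/r}.
\]
Here we used $\binom{2r}{r}\ge4^r/(2\sqrt r)$ and $1-x\ge e^{-2x}$ for
$0\le x\le1/2$. We also have $\binom{2d}{d}\le4^d/\sqrt d$,
$n_1,n_2\ge n/3$, and $n_1n_2\le d^2/4$. Thus, for $1\le u\le n/9$,
\[
 \Pr\bigl(|Q\cap X|=n_2-u\bigr)
 =\frac{\binom{2n_2}{n_2-u}\binom{2n_1}{n_1+u}}{\binom{2d}{d}}
 \ge\frac{e^{-12u^2/n}}{2\sqrt d}\ge\frac{e^{-12u^2/n}}{3\sqrt n}.
\]
Sum this bound over $\Delta<u\le\Delta+\lceil\sqrt n\rceil$. For large $n$,
each of these at least $\sqrt n$ values satisfies $u\le n/9$ and
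$u^2\le2\Delta^2+8n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The bundles of the first $n_1$ agents are independent of $X$, and we
condition on them. If one has fewer than two goods, the algorithm has
already failed. Otherwise, at most $2d-2n_1=2n_2$ goods remain. Let $Q$ be
a set of exactly $2n_2$ goods containing them.

There are $n_2-\Delta$ late agents, and each needs her own good from
$Q\cap X$. By Claim~\ref{cl:hyper}, the algorithm fails with probability at
least $c\exp(-24\Delta^2/n)$, where $c=e^{-96}/3$. By averaging, the same
bound holds for some fixed $X$. If the failure probability is at most $1/n$
on every instance, then either $\Delta>n/100$ or
$24\Delta^2\ge n\log(cn)$.
\end{proof}

\section{Discussion}

\subsection{Polynomial-Time Implementation}\label{sec:poly}

For rational inputs, Ezra and Garbuz~\cite[Section~6.1]{eg} compute a
certificate of polynomial support, at budget $(1+\delta)b$, for a value of
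at least $\APS_i(b)$. The running time is polynomial in the input size and
$1/\delta$. Taking $b=1/(d+1)$ and $\delta=1/d$ gives marginals at most
$1/d$, which is all that Section~\ref{sec:step} requires of $D$. The
levels, pooled requests, and probabilities $\alpha_g$ are then explicit
sums over the support. We may round each $\varepsilon_k$ up to a nearby
rational without affecting the proofs or the value of $d(n)$. Thus the
online algorithm runs in expected polynomial time.

For Theorem~\ref{thm:equal}, success can be checked by evaluating the
tests, so we repeat the run until it succeeds. The completion step does not
need the values $\pi_{ig}$. Independent successful runs supply coins of
bias $\pi_{ig}$, and $n\pi_{ig}\le1-\gamma$ by \eqref{eq:pi}. Under this
condition, Huber's Bernoulli factory~\cite{huber} produces a coin of bias
exactly $n\pi_{ig}$ from $O(n/\gamma)$ such coins in expectation.

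To assign an unused good $g$, propose a uniformly random agent $i$, accept
her with probability $1-n\pi_{ig}\ge\gamma$, and repeat until someone is
accepted. The recipient is $i$ with probability proportional to
$1/n-\pi_{ig}$, as required. Bernoulli factories were previously used to
obtain exact incentive guarantees in~\cite{dhkn}.

\subsection{Strict Incentives}\label{sec:strict}

Equal division leaves agents indifferent among their reports. The freedom
in Proposition~\ref{prop:marginals} lets us break this indifference with a
scoring rule, in the manner of self-financed wagering~\cite{lambert}. Let
$\hat v_i$ be agent $i$'s report scaled to Euclidean norm one, or zero if
the report is zero. Use the marginals
\[
 x_{ig}=\frac1n+\frac\gamma n
 \left(\hat v_i(g)-\frac1{n-1}\sum_{j\ne i}\hat v_j(g)\right).
\]
They sum to one over $i$ and are at least $(1-\gamma)/n$, so the share
guarantee holds in every outcome.

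An agent's report affects her expected value only through the term
$(\gamma/n)\langle v_i,\hat v_i\rangle$. If $v_i\ne0$, this term is
maximized exactly by the positive multiples of $v_i$. Moreover,
$x_i-x_j=\frac{\gamma}{n-1}(\hat v_i-\hat v_j)$, so the Cauchy--Schwarz
inequality shows that a truthful agent envies no one in expectation.

\subsection{Limitations of Simpler Approaches}

\paragraph{Deterministic online algorithms.}
Without randomization, no denominator $d$ is feasible online. The argument
is similar to the impossibility in~\cite{kms}. Take $d^2$ goods, each worth
one to the first agent. She must receive at least $d$ of them. Let the
second agent value exactly $d$ goods of that bundle at one, and everything
else at zero. Her share is one, but she receives value zero. The same
example defeats a randomized algorithm whose choices are visible to the
adversary.

\paragraph{Using only rankings.}
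Although our expected allocation ignores the reports, its implementation
must use cardinal values. We adapt the harmonic-sum argument of~\cite{abm}.
Suppose that a mechanism sees only rankings, and that all agents report the
same one. Fix an outcome and sort the agents by their best good, placing
agents with empty bundles last.

The $k$th agent has none of the top $k-1$ goods. She might value each of
them at $m$ and every other good at one. To meet her $1$-out-of-$d$ MMS,
she must therefore hold at least $\lfloor(m-k+1)/(d-k+1)\rfloor$ goods.
Summing over $k$ and letting $m$ grow gives
\[
 1\ge\sum_{k=1}^n\frac1{d-k+1}\ge\log\frac{d+1}{d-n+1}.
\]
Hence $d+1\ge en/(e-1)>1.58n$, and rankings alone cannot yield
Corollary~\ref{cor:tie}.

\subsection{Open Questions}

The second-order term of the optimal online denominator remains open. For
truthful mechanisms that receive all reports at once,
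Theorem~\ref{thm:hard} does not apply, and we do not know whether
polylogarithmically many extra bundles suffice. Finally, our results do not
give every agent a constant fraction of $\MMS_i(n)$. It would be
interesting to obtain that guarantee together with Corollary~\ref{cor:tie}
in a single mechanism.

\end{document}
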